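\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Entropy and concentration]{Entropy, concentration on boxes and the $L^p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the existence theorem of B\"or\"oczky and Guan for the $L^p$-Minkowski problem on $\Sn$. For $p<0$ we treat singular measures, degenerate data in the super-critical range, and every finitely supported measure that spans $\R^{n+1}$. For $p=0$ we require subspace concentration only on essential subspaces. We also disprove a conjecture of Saroglou.
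\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq1$ and $p<1$. We consider the Monge-Amp\`ere equation
\[
u^{1-p}\det(\bar\nabla^2_{ij}u+u\bar g_{ij})=f
\]
on $\Sn$, which is Lutwak's $L^p$-Minkowski problem \cite{Lut93}, and we allow a non-trivial finite Borel measure $\mu$ in place of $f\,d\theta$. Here $\theta$ is the Lebesgue measure on $\Sn$. A \emph{weak solution} is a convex body $\Omega\subset\R^{n+1}$ with $o\in\Omega$ and
\begin{equation}\label{eq:main}
d\mu=u_\Omega^{1-p}\,dS_\Omega,
\end{equation}
where $u_\Omega$ is the support function and $S_\Omega$ is the surface area measure. The origin may lie on $\partial\Omega$. For $p<0$ we set
\[
q=\frac{|p|}{n+1},\qquad\mbox{and}\qquad r=\frac{n+1}{n+1+p}=\frac1{1-q}\quad\mbox{if }p\neq-n-1.
\]

Using an anisotropic Gauss curvature flow, B\"or\"oczky and Guan \cite[Theorem~1.1]{BG} solve \eqref{eq:main} in three situations: $0<p<1$ and $\mu$ is not concentrated on a great subsphere; $p=0$ and $\mu$ satisfies the subspace concentration condition of \cite{BLYZ13}; $-n-1<p<0$ and $\mu$ has a density in $L^r(\Sn)$. These statements go back to Chen, Li, Zhu \cite{CLZ17,CLZ19} and Bianchi, B\"or\"oczky, Colesanti, Yang \cite{BBCY19}, following Chou, Wang \cite{CW06}.

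For $0<p<1$, some measures on great subspheres are also handled in \cite{BBCY19}, where it was conjectured that a solution exists unless $\supp\mu$ is a pair of antipodal points. Saroglou \cite{Sar} disproved this, and suggested that it should still hold for finitely supported measures.

For $p=0$ and finitely supported $\mu$, B\"or\"oczky, Heged\H us, Zhu \cite{BHZ16} showed that subspace concentration is needed only on the subspaces that are positively spanned by points of $\supp\mu$. They call these subspaces essential.

For $p<0$ and finitely supported $\mu$, Zhu \cite{Zhu17} found a solution if $\supp\mu$ positively spans $\R^{n+1}$ and has no essential subspace. Recently Shan \cite{Sha26} obtained a more general homological criterion, which covers all origin-symmetric spanning supports. Both authors find solutions with $o\in\inte\Omega$, and Shan shows that such a solution need not exist for a general positively spanning support. Measures invariant under an irreducible subgroup of $O(n+1)$ are treated in earlier work of Shan, quoted in \cite{Sha26}.

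In the super-critical case $p<-n-1$, Guang, Li, Wang \cite{GLW} proved existence for densities bounded between two positive constants. Du \cite{Du21} showed that there may be no solution if the density vanishes at two points.

Our conditions are expressed by means of the following two notions.

{\it Essential subspaces}. For a linear subspace $L$ with $1\leq\dim L\leq n$, let
\[
\Psi(L,\eta)=\{x\in\Sn:\dist(x,L)\leq\eta\},
\]
and write $\mu(L)=\mu(L\cap\Sn)$. Given a closed set $\Sigma\subset\Sn$, we call $L$ \emph{$\Sigma$-essential} if for all $y\in L\setminus\{o\}$ and $\eta>0$ there is an $x\in\Sigma\cap\Psi(L,\eta)$ with $\langle x,y\rangle>0$. For finite $\Sigma$ this is the notion of \cite{BHZ16}. For $\Sigma=\Sn$ every $L$ is essential.

{\it Boxes}. For orthonormal vectors $e_1,\ldots,e_n$ and $\delta_1,\ldots,\delta_n\in(0,1]$, we call
\[
B=\{x\in\Sn:|\langle x,e_i\rangle|\leq\delta_i\mbox{ for }i=1,\ldots,n\}
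\]
a \emph{box of size} $\delta(B)=\delta_1\cdots\delta_n$. Bounds of the form $\mu(B)\leq C\delta(B)^q$ are a spherical version of a condition of Oberlin \cite{Obe03} in harmonic analysis; see also Gressman \cite{Gre}.

\begin{theorem}\label{main}
Let $\mu$ be a non-trivial finite Borel measure on $\Sn$, and let $\Sigma\supset\supp\mu$ be a closed subset of $\Sn$ that lies in no closed hemisphere. Then \eqref{eq:main} has a weak solution in each of the following cases.
\begin{description}
\item[(i)] $0<p<1$, and $\mu(L)<\mu(\Sn)$ for every $\Sigma$-essential $L$.
\item[(ii)] $p=0$, and every $\Sigma$-essential $L$ satisfies
\[
\mu(L)<\frac{\dim L}{n+1}\,\mu(\Sn).
\]
If $\Sigma=\Sn$ or $\Sigma=\supp\mu$, then equality is allowed for those $L$ that have a complementary subspace $\widetilde L$ with $\supp\mu\subset L\cup\widetilde L$.
\item[(iii)] $p<0$, and every $\Sigma$-essential $L$ satisfies
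\[
\lim_{\eta\to0^+}\ \sup_{B\ {\rm box}}\frac{\mu(B\cap\Psi(L,\eta))}{\delta(B)^q}=0.
\]
\item[(iv)] $p<-n-1$, and $\mu(B)/\delta(B)^q\to\infty$ uniformly over boxes $B$ as $\delta(B)\to0$.
\item[(v)] $p<0$, and $\supp\mu$ is finite and lies in no great subsphere. In this case the solution can be taken to be a polytope with facet normals in $\supp\mu\cup(-\supp\mu)$.
\end{description}
\end{theorem}

The set $\Sigma$ plays no role in (iv) and (v). With $\Sigma=\Sn$, parts (i) and (ii) are the first two parts of the theorem in \cite{BG}. The third part is contained in (a) of the following corollary, where $0^r=\infty$ for $r<0$.

\begin{corollary}\label{cor}
A weak solution of \eqref{eq:main} exists in each of the following cases.
\begin{description}
\item[(a)] $p<0$, $p\neq-n-1$, and $d\mu=f\,d\theta$ where
\begin{equation}\label{eq:weak}
\theta(\{f^r>t\})=o(1/t)\quad\mbox{as }t\to\infty.
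\end{equation}
This holds in particular if $\int f^r\,d\theta<\infty$. If $p<-n-1$, then any finite Borel measure may be added to $\mu$.
\item[(b)] $-n-1<p<0$, and there are $C>0$ and $\sigma\in(n-1+q,n]$ such that every ball of radius $\rho$ has $\mu$-measure at most $C\rho^\sigma$, for all $\rho>0$.
\item[(c)] $p<1$, $\supp\mu$ lies in no closed hemisphere, and $o$ is not in the convex hull of any $n+1$ or fewer points of $\supp\mu$.
\end{description}
\end{corollary}

Thus the integrability condition of \cite{BBCY19,BG} remains sufficient in the super-critical range, where $r$ is negative. This replaces the lower bound on $f$ in \cite{GLW} by $1/f\in L^{|r|}$ and removes the upper bound. By Frostman's lemma, (b) includes singular measures for every $p\in(-n-1,0)$. Part (ii) of Theorem~\ref{main} extends the existence statement of \cite{BHZ16} to arbitrary measures. Part (v) shows that the homological condition of \cite{Sha26} can be dropped for weak solutions. If $\supp\mu$ is origin-symmetric, then the polytope in (v) has $o$ in its interior, and we recover Shan's result for such supports. We claim no novelty for (i), which comes out of the same proof.

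The next theorem shows limits to further improvement.

\begin{theorem}\label{non}
\begin{description}
\item[(a)] Let $p<0$, $p\neq-n-1$, and $f(x)=(1-x_1^2)^{-n/(2r)}$, so that $\theta(\{f^r>t\})=O(1/t)$. For $d\mu=f\,d\theta$, equation \eqref{eq:main} has no solution with $o\in\inte\Omega$. If $p\leq1-n$, it has no weak solution at all.
\item[(b)] Let $n\geq2$ and $p<1$, and let $e_1,e_2$ be orthonormal. If $\mu$ consists of unit masses at $\pm e_1$ and $\pm e_2$, then \eqref{eq:main} has no weak solution.
\end{description}
\end{theorem}

In particular, $o(1/t)$ in \eqref{eq:weak} cannot be relaxed to $O(1/t)$ when $p\leq1-n$. For $1-n<p<0$, we do not know whether the measure in (a) has a solution with $o\in\partial\Omega$. The proof of (a) uses the Kazdan-Warner type identity of \cite{CW06}, and examples of this kind for $p<-n-1$ are due to Du \cite{Du21}. Part (b) refutes Saroglou's suggestion, starting from his barycenter argument \cite{Sar}. It also shows that the spanning hypothesis in (v) cannot be omitted.

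{\it Entropy functional}. For a probability measure $\mu$, a convex body $\Omega$ and $z\in\inte\Omega$, let
\[
\E_\mu(\Omega,z)=
\begin{cases}
\frac1p\log\int_{\Sn}u_{\Omega-z}^p\,d\mu,&p\neq0,\\[0.5ex]
\int_{\Sn}\log u_{\Omega-z}\,d\mu,&p=0,
\end{cases}
\qquad
\E_\mu(\Omega)=\sup_{z\in\inte\Omega}\E_\mu(\Omega,z).
\]
This is the entropy of \cite{BG}. We restrict it to bodies cut out by half-spaces with normals in $\Sigma$, as in \cite{BHZ16,Zhu17}, and we replace the curvature flow by gradient steps on polytopes. When a body of volume one degenerates, the entropy tends to $+\infty$ in cases (i)--(iii), apart from the equality case of (ii), and we minimize it. In cases (iv) and (v) it tends to $-\infty$, and we use Brouwer degree. The idea of finding solutions topologically for $p<0$ comes from \cite{GLW} and \cite{Sha26}, where homology groups are computed.

Section~\ref{sec:diam} relates entropy and diameter, and Section~\ref{sec:flow} introduces the gradient steps. Section~\ref{sec:weak} proves the two existence principles. Theorem~\ref{main} and Corollary~\ref{cor} are deduced in Section~\ref{sec:main}, and Theorem~\ref{non} is proved in Section~\ref{sec:non}.

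\section{Entropy and diameter bounds}\label{sec:diam}

We write $d=n+1$, and $|\cdot|$ for the volume of a convex body. Since $u_\Omega^{1-p}dS_\Omega$ is homogeneous of degree $d-p>0$ in $\Omega$, it suffices to solve \eqref{eq:main} up to a positive factor. Until Section~\ref{sec:non}, we assume that $\mu$ is a probability measure.

Let $\Sigma\subset\Sn$ be closed and contained in no closed hemisphere. The Wulff shape of $g\in C(\Sigma)$ is
\[
[g]_\Sigma=\{z\in\R^d:\langle z,x\rangle\leq g(x)\mbox{ for all }x\in\Sigma\}.
\]
It depends continuously on $g$ as long as it has interior points \cite[Lemma~7.5.2]{Sch14}. For a convex body $\Omega$, let $\widehat\Omega$ be the homothetic copy with volume one and centroid $o$. Then
\begin{equation}\label{eq:scale}
\E_\mu(\widehat\Omega)=\E_\mu(\Omega)-\tfrac1d\log|\Omega|.
\end{equation}
Let $\N(\Sigma)$ be the family of convex bodies with $\Omega=\widehat\Omega=[u_\Omega]_\Sigma$. Let $\N_D(\Sigma)$ consist of its members of diameter at most $D$. The latter family is compact by the Blaschke selection theorem.

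If $\Omega\in\N(\Sigma)$, then $-\Omega\subset d\,\Omega$ by \cite[Lemma~2.3.3]{Sch14}, and by \cite{KLS95} there is an origin-symmetric ellipsoid $E$ with
\begin{equation}\label{eq:ell}
E\subset\Omega\subset d\,E.
\end{equation}
We denote its semi-axes by $a_1\leq\ldots\leq a_d$ and their directions by $e_1,\ldots,e_d$. Thus $u_E(x)^2=\sum_ia_i^2\langle x,e_i\rangle^2$, and $a_1\cdots a_d$ lies between two positive constants depending on $n$. In particular, $\diam\Omega\to\infty$ implies $a_d\to\infty$ and $a_1\to0$.

The following estimate takes over the role of the Blaschke-Santal\'o inequality in \cite{BG}.

\begin{lemma}\label{santalo}
Let $p<0$, and let $\nu$ be a Borel measure on $\Sn$ with $\nu(B)\leq M\delta(B)^q$ for all boxes $B$. If $E$ is an origin-symmetric ellipsoid with semi-axes $a_1\leq\ldots\leq a_d$, then
\[
\int_{\Sn}u_E^p\,d\nu\leq d\,M\,(a_1\cdots a_d)^{-q}.
\]
\end{lemma}

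\begin{proof}
We have $u_E\geq a_1$ on $\Sn$. The set $\{x\in\Sn:u_E(x)\leq t\}$ lies in the box given by $|\langle x,e_i\rangle|\leq\min\{1,t/a_i\}$, $i=2,\ldots,d$. This box has size at most $t^na_1/(a_1\cdots a_d)$. Since $p+nq=-q$,
\[
\int_{\Sn}u_E^p\,d\nu=|p|\int_{a_1}^\infty t^{p-1}\nu(\{u_E\leq t\})\,dt
\leq\frac{|p|Ma_1^q}{(a_1\cdots a_d)^q}\int_{a_1}^\infty t^{-1-q}\,dt.
\]
The right hand side equals $dM(a_1\cdots a_d)^{-q}$.
\end{proof}

\begin{theorem}\label{diam}
Let $\Omega_j\in\N(\Sigma)$ satisfy $\diam\Omega_j\to\infty$.
\begin{description}
\item[(a)] If (i), (ii) with strict inequalities, or (iii) of Theorem~\ref{main} holds, then $\E_\mu(\Omega_j)\to\infty$.
\item[(b)] If (iv) holds, or if (v) holds and $\Sigma=\supp\mu\cup(-\supp\mu)$, then $\E_\mu(\Omega_j)\to-\infty$.
\end{description}
\end{theorem}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any given subsequence. Let $u_j=u_{\Omega_j}$, and let $E_j$, $a_{j,i}$ and $e_{j,i}$ be as in \eqref{eq:ell}. We may assume that each $e_{j,i}$ converges, and that each ratio $\rho_{j,\ell}=a_{j,\ell+1}/a_{j,\ell}$ is bounded or tends to infinity. The set $\Gamma$ of those $\ell\in\{1,\ldots,n\}$ with $\rho_{j,\ell}\to\infty$ is non-empty. Let $L_{j,\ell}=\lin\{e_{j,1},\ldots,e_{j,\ell}\}$ and $L_\ell=\lim_jL_{j,\ell}$. For fixed $\eta\in(0,1)$ and all large $j$,
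\begin{equation}\label{eq:far}
u_j(x)\geq a_{j,\ell+1}\dist(x,L_{j,\ell})\geq\frac\eta2\,a_{j,\ell+1}
\quad\mbox{for }x\in\Sn\setminus\Psi(L_\ell,\eta).
\end{equation}

We claim that $L_\ell$ is $\Sigma$-essential for $\ell\in\Gamma$. Otherwise there are a unit vector $y\in L_\ell$ and $\eta\in(0,1)$ such that $\langle x,y\rangle\leq0$ on $\Sigma\cap\Psi(L_\ell,\eta)$. Together with \eqref{eq:far}, this shows that $z_j=\frac\eta2a_{j,\ell+1}y$ satisfies $\langle z_j,x\rangle\leq u_j(x)$ for all $x\in\Sigma$. Hence $z_j\in\Omega_j\subset d\,E_j$. Projecting onto $L_{j,\ell}$, we get $\frac\eta4a_{j,\ell+1}\leq d\,a_{j,\ell}$ for large $j$, contradicting $\ell\in\Gamma$.

Let $k=\max\Gamma$. Then $a_{j,d}/a_{j,k+1}$ is bounded, so $a_{j,k+1}\to\infty$. In Cases 1--3 we use $\E_\mu(\Omega_j)\geq\E_\mu(\Omega_j,o)$.

\medskip\noindent{\bf Case 1} {\it Condition (i).}

Choose $\eta$ with $\mu(\Psi(L_k,\eta))<1$. Then $\int u_j^p\,d\mu\to\infty$ by \eqref{eq:far}.

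\medskip\noindent{\bf Case 2} {\it Condition (ii) with strict inequalities.}

Choose $\eta$ such that $\Psi_\ell=\Psi(L_\ell,\eta)$ satisfies $\mu(\Psi_\ell)<\ell/d$ for all $\ell\in\Gamma$. Given $x\in\Sn$, apply \eqref{eq:far} to the largest $\ell\in\Gamma$ with $x\notin\Psi_\ell$, or use $u_j\geq a_{j,1}$ if there is no such $\ell$. This gives
\[
\log u_j(x)\geq\log\frac\eta2+\log a_{j,1}+\sum_{\ell\in\Gamma,\ x\notin\Psi_\ell}\log\rho_{j,\ell}.
\]
Since $\sum_i\log a_{j,i}=O(1)$, we also have
\[
\log a_{j,1}=-\sum_{\ell\in\Gamma}\Big(1-\frac\ell d\Big)\log\rho_{j,\ell}+O(1).
\]
Therefore
\[
\int_{\Sn}\log u_j\,d\mu\geq\sum_{\ell\in\Gamma}\Big(\frac\ell d-\mu(\Psi_\ell)\Big)\log\rho_{j,\ell}+O(1)\to\infty.
\]

\medskip\noindent{\bf Case 3} {\it Condition (iii).}

Let $M(\eta)$ be the supremum in (iii) for $L=L_k$. Apply Lemma~\ref{santalo} to the restriction of $\mu$ to $\Psi(L_k,\eta)$, and use \eqref{eq:far} on the complement. For large $j$ we obtain
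\[
\int_{\Sn}u_j^p\,d\mu\leq C(n,p)M(\eta)+\Big(\frac\eta2\,a_{j,k+1}\Big)^p.
\]
Letting first $j\to\infty$ and then $\eta\to0$ shows that $\int u_j^p\,d\mu\to0$. As $p<0$, the entropy tends to $\infty$.

\medskip\noindent{\bf Case 4} {\it Condition (iv).}

Let $B_j$ be the box given by $|\langle x,e_{j,i}\rangle|\leq a_{j,1}/a_{j,i}$, $i=2,\ldots,d$. Its size $a_{j,1}^d/(a_{j,1}\cdots a_{j,d})$ is comparable to $a_{j,1}^d$, and so tends to zero. For any $z\in\inte\Omega_j$ we have $u_{\Omega_j-z}\leq2d\,u_{E_j}\leq2d^{3/2}a_{j,1}$ on $B_j$. Hence
\[
\inf_{z\in\inte\Omega_j}\int_{\Sn}u_{\Omega_j-z}^p\,d\mu\geq c(n,p)\,\frac{\mu(B_j)}{\delta(B_j)^q}\to\infty,
\]
and $\E_\mu(\Omega_j)\to-\infty$.

\medskip\noindent{\bf Case 5} {\it Condition (v).}

For $\Omega\in\N(\Sigma)$, let $w_\Omega(x)=u_\Omega(x)+u_\Omega(-x)$ and $w(\Omega)=\min_{x\in\Sigma}w_\Omega(x)$. Since $-\Omega\subset d\,\Omega$, we have $u_\Omega\geq w(\Omega)/(d+1)$ on $\Sigma$. Thus $\Omega=[u_\Omega]_\Sigma$ contains the ball of radius $w(\Omega)/(d+1)$ about $o$. As $|\Omega|=1$, it follows that
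\begin{equation}\label{eq:width}
w(\Omega)^n\diam\Omega\leq C(n).
\end{equation}
The minimum $w(\Omega)$ is attained at an atom $x$ of $\mu$, and $u_{\Omega-z}(x)\leq w(\Omega)$ for $z\in\Omega$. If $\gamma$ is the least mass of an atom, then
\[
\E_\mu(\Omega)\leq\log w(\Omega)+\tfrac1p\log\gamma.
\]
Now \eqref{eq:width} yields $\E_\mu(\Omega_j)\to-\infty$.
\end{proof}

\section{Gradient steps and monotonicity of the entropy}\label{sec:flow}

In this section $\Sigma$ is finite, and $\mu$ gives a positive mass $m_x$ to every $x\in\Sigma$. We write $[g]=[g]_\Sigma$, and consider the open set $U=\{g\in\R^\Sigma:\inte[g]\neq\emptyset\}$.

Let $\varphi(t)=t^p/p$ if $p\neq0$, and $\varphi(t)=\log t$ if $p=0$. For $g\in U$, the function
\[
z\mapsto\sum_{x\in\Sigma}m_x\,\varphi(g_x-\langle z,x\rangle)
\]
has negative definite Hessian on $\inte[g]$. At each boundary point of $[g]$ one of the arguments of $\varphi$ vanishes, and $\varphi'(0^+)=\infty$. So the function has a unique maximum point $z(g)$ in $\inte[g]$. By the implicit function theorem, $z(g)$ is smooth in $g$. Put $v_x=g_x-\langle z(g),x\rangle$ and
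\[
G(g)=\frac1p\log\sum_{x\in\Sigma}m_xv_x^p-\frac1d\log\big|[g]\big|,
\]
where the first term is replaced by $\sum_xm_x\log v_x$ if $p=0$. Since $u_{[g]}\leq g$ on $\Sigma$, \eqref{eq:scale} gives
\begin{equation}\label{eq:compare}
\E_\mu\big(\widehat{[g]}\big)\leq G(g),\qquad\mbox{and}\qquad\E_\mu(P)=G(u_P)\quad\mbox{for }P\in\N(\Sigma).
\end{equation}

By Alexandrov's lemma \cite[Lemma~7.5.3]{Sch14}, the partial derivative of $|[g]|$ with respect to $g_x$ is $S_{[g]}(\{x\})$. This is continuous in $g$, because surface area measures are weakly continuous and $S_{[g]}$ is concentrated on $\Sigma$. Hence $G\in C^1(U)$. As $z(g)$ is a critical point, its variation does not contribute, and
\[
\frac{\partial G}{\partial g_x}=\frac{m_xv_x^{p-1}}{\sum_ym_yv_y^p}-\frac{S_{[g]}(\{x\})}{d\,|[g]|}.
\]
We call $P\in\N(\Sigma)$ \emph{critical for $\mu$} if $\nabla G(u_P)=0$. In this case $z=z(u_P)$ satisfies
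\begin{equation}\label{eq:crit}
u_{P-z}^{1-p}\,dS_{P-z}=d\cdot e^{-p\E_\mu(P)}\,d\mu.
\end{equation}

\begin{lemma}\label{step}
Let $\C\subset\N(\Sigma)$ be a compact set containing no critical polytope. Then there are $c,t_0>0$ and a continuous map $(t,P)\mapsto T_tP$ from $[0,t_0]\times\C$ to $\N(\Sigma)$ such that $T_0P=P$ and
\[
\E_\mu(T_tP)\leq\E_\mu(P)-ct.
\]
\end{lemma}

\begin{proof}
On the compact set $\{u_P|_\Sigma:P\in\C\}\subset U$ we have $|\nabla G|^2\geq2c$ for some $c>0$. The gradient $\nabla G$ is uniformly continuous near this set. So there is a $t_0>0$ such that, for $P\in\C$ and $0\leq t\leq t_0$, the vector $g_t=u_P-t\nabla G(u_P)$ lies in $U$ and $\frac d{dt}G(g_t)\leq-c$. Set $T_tP=\widehat{[g_t]}$ and apply \eqref{eq:compare}.
\end{proof}

\section{Weak convergence and two existence principles}\label{sec:weak}

We return to general $\Sigma$ and $\mu$, and prove the following.

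\begin{theorem}\label{principle}
Let $p<1$, and let $\Sigma\supset\supp\mu$ be closed and contained in no closed hemisphere. Suppose that one of the following holds.
\begin{description}
\item[(a)] $\E_\mu(\Omega_j)\to\infty$ whenever $\Omega_j\in\N(\Sigma)$ and $\diam\Omega_j\to\infty$.
\item[(b)] $\E_\mu(\Omega_j)\to-\infty$ for all such sequences. Moreover, for some $m\geq1$ and $D_0>0$ there are continuous maps
\[
Q:\R^m\to\N(\Sigma),\qquad\pi:\N(\Sigma)\to\R^m
\]
with $\pi\circ Q={\rm id}$ and $\pi^{-1}(0)\subset\N_{D_0}(\Sigma)$.
\end{description}
Then \eqref{eq:main} has a weak solution $\Omega$ with $\widehat\Omega\in\N(\Sigma)$.
\end{theorem}

\begin{lemma}\label{cont}
If probability measures $\mu_j$ tend weakly to $\mu$, and convex bodies $\Omega_j$ tend to a convex body $\Omega$, then $\E_{\mu_j}(\Omega_j)\to\E_\mu(\Omega)$.
\end{lemma}

\begin{proof}
After a translation, we may assume that all the bodies contain a ball of radius $\rho>0$ about $o$. Let $K$ be one of them, and let $y\in K$ and $\varepsilon\in(0,1)$. Then
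\[
u_{K-(1-\varepsilon)y}=(1-\varepsilon)u_{K-y}+\varepsilon u_K\geq\max\{(1-\varepsilon)u_{K-y},\,\varepsilon\rho\}.
\]
For any probability measure $\nu$, the number $\E^\varepsilon_\nu(K)=\max_{y\in K}\E_\nu(K,(1-\varepsilon)y)$ therefore satisfies
\[
\E_\nu(K)+\log(1-\varepsilon)\leq\E^\varepsilon_\nu(K)\leq\E_\nu(K).
\]
If $y_j\in\Omega_j$ tends to $y$, then the functions $u_{\Omega_j-(1-\varepsilon)y_j}\geq\varepsilon\rho$ converge uniformly to $u_{\Omega-(1-\varepsilon)y}$. Hence $\E^\varepsilon_{\mu_j}(\Omega_j)\to\E^\varepsilon_\mu(\Omega)$. Now let $\varepsilon\to0$.
\end{proof}

Choose finite sets $\Sigma_1\subset\Sigma_2\subset\ldots\subset\Sigma$ with dense union, such that $\Sigma_1$ lies in no closed hemisphere. Choose probability measures $\mu_j$ with support exactly $\Sigma_j$ that tend weakly to $\mu$. For example, push $\mu$ forward by a nearest point map to $\Sigma_j$, add a small mass at each point, and normalize. We have $\N(\Sigma_j)\subset\N(\Sigma)$. By Lemma~\ref{cont}, the entropies are continuous, and
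\begin{equation}\label{eq:unif}
\E_{\mu_j}\to\E_\mu\quad\mbox{uniformly on each }\N_D(\Sigma).
\end{equation}

For $\Omega\in\N(\Sigma)$, let $\Omega^{(j)}\in\N(\Sigma_j)$ be the normalized homothetic copy of $[u_\Omega]_{\Sigma_j}$. It depends continuously on $\Omega$. The polytopes $[u_\Omega]_{\Sigma_j}$ decrease to $\Omega$. Dini's theorem, applied to their support functions, shows that $\Omega^{(j)}\to\Omega$ uniformly on compact subsets of $\N(\Sigma)$.

\begin{lemma}\label{limit}
Suppose that there is a $D$ such that, for all large $j$, some $P_j\in\N_D(\Sigma_j)$ is critical for $\mu_j$. Then the conclusion of Theorem~\ref{principle} holds.
\end{lemma}

\begin{proof}
Let $z_j\in P_j$ be the point in \eqref{eq:crit}. Along a subsequence, $P_j\to P\in\N_D(\Sigma)$ and $z_j\to z\in P$. Let $\Omega=P-z$. The functions $u_{P_j-z_j}^{1-p}$ tend uniformly to $u_\Omega^{1-p}$ because $p<1$, and $S_{P_j}$ tends weakly to $S_\Omega$. By \eqref{eq:crit} and Lemma~\ref{cont},
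\[
u_\Omega^{1-p}\,dS_\Omega=d\cdot e^{-p\E_\mu(P)}\,d\mu.
\]
A dilate of $\Omega$ solves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{principle}]
We verify the hypothesis of Lemma~\ref{limit}.

\medskip\noindent{\bf Case (a)}
Fix $\Omega_0\in\N(\Sigma)$. Choose $D>\diam\Omega_0+1$ such that $\E_\mu>\E_\mu(\Omega_0)+1$ on $\N(\Sigma)\setminus\N_{D-1}(\Sigma)$. For large $j$, let $P_j$ minimize $\E_{\mu_j}$ on $\N_D(\Sigma_j)$. Comparing with $\Omega_0^{(j)}$ and using \eqref{eq:unif}, we get $\E_\mu(P_j)\leq\E_\mu(\Omega_0)+o(1)$. So $\diam P_j\leq D-1$ for large $j$, and $P_j$ is a local minimum of $\E_{\mu_j}$ on $\N(\Sigma_j)$. By Lemma~\ref{step} with $\C=\{P_j\}$, it is critical.

\medskip\noindent{\bf Case (b)}
Choose $a\in\R$ and then $D>D_0+1$ such that
\[
\E_\mu>a+1\ \mbox{ on }\N_{D_0}(\Sigma),\qquad
\E_\mu<a-3\ \mbox{ on }\N(\Sigma)\setminus\N_{D-1}(\Sigma).
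\]
Since $\pi$ is bounded on $\N_D(\Sigma)$, there is an $R>0$ with $\diam Q(s)>D$ for $|s|=R$. For all large $j$ we have $|\E_{\mu_j}-\E_\mu|<1$ on $\N_D(\Sigma)$, and
\begin{equation}\label{eq:sphere}
\diam Q(s)^{(j)}>D\quad\mbox{and}\quad\big|\pi(Q(s)^{(j)})-s\big|<R\qquad\mbox{for }|s|=R.
\end{equation}
Fix such a $j$, and suppose that the compact set
\[
\C=\{P\in\N_D(\Sigma_j):\E_{\mu_j}(P)\geq a-2\}
\]
contains no polytope critical for $\mu_j$. With $T_t$, $c$ and $t_0$ from Lemma~\ref{step}, define $T:\N(\Sigma_j)\to\N(\Sigma_j)$ by
\[
TP=
\begin{cases}
T_{t(P)}P,&P\in\C,\\
P,&P\notin\C,
\end{cases}
\qquad t(P)=t_0\min\{1,\E_{\mu_j}(P)-a+2\}.
\]
Every member of $\C$ has diameter at most $D-1$. Hence $\E_{\mu_j}=a-2$ on the boundary of $\C$ in $\N(\Sigma_j)$, and $T$ is continuous. It never increases $\E_{\mu_j}$.

Take an integer $k\geq1$ such that $\E_{\mu_j}<a+kct_0$ on $\C$. We claim that $\pi(T^kP)\neq0$ for all $P\in\N(\Sigma_j)$. Otherwise $T^kP\in\N_{D_0}(\Sigma_j)$, so $\E_{\mu_j}(T^kP)>a$ and $T^kP\in\C$. As $T$ fixes the points outside $\C$, all of $P,TP,\ldots,T^kP$ lie in $\C$, and all have entropy greater than $a$. Each of the $k$ steps then lowers the entropy by at least $ct_0$, contrary to the choice of $k$.

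Thus $s\mapsto\pi\big(T^k(Q(s)^{(j)})\big)$ is a continuous map without zeros on the ball $\{|s|\leq R\}$. By \eqref{eq:sphere}, it equals $\pi(Q(s)^{(j)})$ on the boundary sphere, and there it is linearly homotopic to the identity within $\R^m\setminus\{0\}$. Its Brouwer degree is therefore one, a contradiction. So $\N_D(\Sigma_j)$ contains a polytope critical for $\mu_j$.
\end{proof}

\section{General measures - proof of Theorem~\ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (i) and (iii), and (ii) with strict inequalities, follow from Theorem~\ref{diam}(a) and Theorem~\ref{principle}(a). Three cases remain.

\medskip\noindent{\bf Case 1} {\it Part (ii), with equality for some essential $L$.}

We use induction on the dimension and a product construction, as in \cite{BHZ16,BG}. In dimension one, every non-trivial measure on $\mathbb S^0$ is $u_K\,dS_K$ for a segment $K\ni o$.

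Let $V$ be $L$ or $\widetilde L$, and let $\mu_V$ be the restriction of $\mu$ to $V$. Then $\mu(V)=\dim V/d$. The set $\Sigma\cap V$ is either $V\cap\Sn$ or $\supp\mu_V$. It positively spans $V$; if $\Sigma=\supp\mu$, this is seen by projecting onto $V$ along the other subspace.

If $L'\subset V$ is $(\Sigma\cap V)$-essential in $V$, then it is $\Sigma$-essential. So
\[
\mu_V(L')\leq\frac{\dim L'}{\dim V}\,\mu(V).
\]
In case of equality, $\supp\mu\subset L'\cup\widetilde L'$ for a complement $\widetilde L'$ of $L'$, and we may enlarge $\widetilde L'\cap V$ to a complement of $L'$ in $V$. Thus $\mu_V$ satisfies (ii) in $V$.

By induction, there are solutions $K\subset L$ and $\widetilde K\subset\widetilde L$ for $\mu_L$ and $\mu_{\widetilde L}$. The total mass of $u_K\,dS_K$ is $\dim L$ times the volume of $K$ in $L$, so this volume is $1/d$. The same holds for $\widetilde K$. In the orthogonal sum $L\times\widetilde L$, the measure $u\,dS$ of $K\times\widetilde K$ is therefore $\frac1d(\mu_L+\mu_{\widetilde L})$.

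Let $\Phi:\R^d\to L\times\widetilde L$ be the isomorphism given by the two orthogonal projections, and let $\Omega=\Phi^{-1}(K\times\widetilde K)$. Passing to $\Omega$ multiplies all cone volumes by the same constant. It transforms normals by the adjoint map $(x,\tilde x)\mapsto x+\tilde x$, which is the identity on each factor. Hence $u_\Omega\,dS_\Omega$ is a positive multiple of $\mu$.

\medskip\noindent{\bf Case 2} {\it Part (iv).}

Take $\Sigma=\Sn$. By Theorem~\ref{diam}(b), we only need the maps in Theorem~\ref{principle}(b). Identify $\R^m$ with the space of symmetric $d\times d$ matrices of trace zero. Let $M_\Omega=\int_\Omega z\otimes z\,dz$, and let $\pi(\Omega)$ be the trace-free part of $\log M_\Omega$. Let $Q(s)$ be the image under $e^{s/2}$ of the ball of volume one centered at $o$. Then $M_{Q(s)}$ is a multiple of $e^s$, so $\pi(Q(s))=s$.

If $\pi(\Omega)=0$, then $M_\Omega$ is a scalar matrix. By \eqref{eq:ell} we have $M_E\leq M_\Omega\leq d^{d+2}M_E$, so $a_d^2/a_1^2\leq d^{d+2}$. Hence $\diam\Omega$ is bounded in terms of $n$.

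\medskip\noindent{\bf Case 3} {\it Part (v).}

Take $\Sigma=\supp\mu\cup(-\supp\mu)$. Again we only need $\pi$ and $Q$, now with $m=n$. Choose a basis $y_1,\ldots,y_d\in\Sigma$ of $\R^d$, and let $H_0=\{o\}$ and $H_i=\lin\{y_1,\ldots,y_i\}$. For $\Omega\in\N(\Sigma)$, let $V_i(\Omega)$ be the $i$-dimensional volume of the orthogonal projection of $\Omega$ onto $H_i$. Thus $V_0=V_d=1$. Define
\[
\pi(\Omega)=(\log V_1(\Omega),\ldots,\log V_n(\Omega)).
\]

Let $x\in\Sigma$, and let $i$ be such that $x\in H_i\setminus H_{i-1}$. The projection of $\Omega$ onto $H_i$ lies in a slab of width $w_\Omega(x)$ with normal $x$. So its chords orthogonal to $H_{i-1}$ have length at most $w_\Omega(x)/\dist(x,H_{i-1})$, and
\[
V_i(\Omega)\leq V_{i-1}(\Omega)\,\frac{w_\Omega(x)}{\dist(x,H_{i-1})}.
\]
If $\pi(\Omega)=0$, it follows that $w_\Omega(x)\geq\dist(x,H_{i-1})$. Since $\Sigma$ is finite, $w(\Omega)$ is then at least a positive constant depending only on $\Sigma$ and the basis. By \eqref{eq:width}, the diameter is bounded on $\pi^{-1}(0)$.

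Let $\Delta_i$ be the $i$-dimensional volume of the parallelotope spanned by $y_1,\ldots,y_i$, with $\Delta_0=1$. For $s\in\R^n$, put $s_0=s_d=0$ and
\[
b_i=e^{s_i-s_{i-1}}\frac{\Delta_i}{\Delta_{i-1}},\qquad
Q(s)=\{z\in\R^d:|\langle z,y_i\rangle|\leq b_i/2\mbox{ for }i=1,\ldots,d\}.
\]
The projection of $Q(s)$ onto $H_i$ is cut out by the first $i$ inequalities, so it has volume $b_1\cdots b_i/\Delta_i=e^{s_i}$. As $\pm y_i\in\Sigma$, we have $Q(s)\in\N(\Sigma)$ and $\pi(Q(s))=s$. Theorem~\ref{principle}(b) now gives a solution that is a Wulff shape over $\Sigma$, that is, a polytope with facet normals in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For a box $B$, the ratio $\theta(B)/\delta(B)$ lies between two positive constants depending on $n$. Indeed, the cone over $B$ lies in a rectangular box of volume $2^d\delta(B)$, and the projection of $B$ onto $\lin\{e_1,\ldots,e_n\}$ contains a rectangular box of volume $(2/\sqrt n)^n\delta(B)$.

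(a) Given $\varepsilon>0$, choose $t_\varepsilon$ with $\theta(\{f^r>t\})\leq\varepsilon/t$ for $t\geq t_\varepsilon$. Let $A$ be a Borel set with $0<\theta(A)\leq\varepsilon/t_\varepsilon$.

If $p>-n-1$, then $r>1$. With $\lambda=(\varepsilon/\theta(A))^{1/r}$,
\[
\int_Af\,d\theta\leq\lambda\theta(A)+\int_\lambda^\infty\varepsilon\tau^{-r}\,d\tau=\frac1q\,\varepsilon^{1-q}\,\theta(A)^q.
\]
Taking $A=B\cap\Psi(L,\eta)$ with small $\eta$ gives (iii) for $\Sigma=\Sn$.

If $p<-n-1$, then $r<0$ and $q>1$. On at least half of $A$ we have $f^r\leq2\varepsilon/\theta(A)$, so
\[
\int_Af\,d\theta\geq\frac12(2\varepsilon)^{1-q}\,\theta(A)^q.
\]
Taking $A=B$ gives (iv). Condition (iv) is preserved when $\mu$ is increased.

(b) Let $B$ be a box whose smallest parameter is $\delta_1$. The $\delta_1$-neighborhood of $B$ in $\Sn$ lies in a box of size at most $2^n\delta(B)$. So $B$ is covered by $C(n)\delta(B)\delta_1^{-n}$ balls of radius $\delta_1$. Since $\delta_1\geq\delta(B)$ and $\sigma\leq n$, we obtain
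\[
\mu(B)\leq C'\delta(B)^{q'},\qquad q'=\sigma-n+1>q.
\]
The set $\Psi(L,\eta)$ lies in a box of size $\eta$ for $\eta\leq1$. Therefore
\[
\mu(B\cap\Psi(L,\eta))\leq C'\min\{\delta(B),\eta\}^{q'}\leq C'\eta^{q'-q}\delta(B)^q,
\]
and (iii) holds for $\Sigma=\Sn$.

(c) Take $\Sigma=\supp\mu$, and let $1\leq\dim L\leq n$. By Carath\'eodory's theorem, $o$ is not in the convex hull of $\Sigma\cap L$. So some $y\in L\setminus\{o\}$ satisfies $\langle x,y\rangle<0$ on $\Sigma\cap L$. By compactness, the same holds on $\Sigma\cap\Psi(L,\eta)$ for small $\eta$. Thus no subspace is essential, and (i), (ii) or (iii) applies.
\end{proof}

\section{Non-existence - proof of Theorem~\ref{non}}\label{sec:non}

\begin{proof}[Proof of (a)]
Write $x=(x_1,x')\in\R\times\R^n$. On $\Sn$ we have $f^r=|x'|^{-n}$, so $\theta(\{f^r>t\})=O(1/t)$. The function $f$ is integrable, as $r>1$ or $r<0$. Its extension
\[
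F(x)=|x'|^{-n/r}|x|^{-1/r}
\]
is homogeneous of degree $-d-p$. Let $A={\rm diag}(n,-1,\ldots,-1)$. For $x\in\Sn$ with $x'\neq o$,
\begin{equation}\label{eq:mono}
\frac d{dt}\Big|_{t=0}\log F(e^{-tA}x)=-\frac nr-\frac{|x'|^2-nx_1^2}{r}=-\frac dr\,|x'|^2.
\end{equation}

Suppose that $\Omega$ is a solution with $u=u_\Omega>0$ on $\Sn$. Then $dS_\Omega=u^{p-1}f\,d\theta$, so $u$ is differentiable $S_\Omega$-almost everywhere. At a point of differentiability $x$, the only point of $\partial\Omega$ with exterior normal $x$ is $\nabla u(x)$. The divergence theorem for the field $z\mapsto Az$ gives
\[
0=({\rm tr}\,A)\,|\Omega|=\int_{\Sn}\langle\nabla u(x),Ax\rangle\,u^{p-1}f\,d\theta.
\]
By dominated convergence, this says that $I'(0)=0$ for
\[
I(t)=\int_{\Sn}u(e^{tA}x)^pF(x)\,d\theta(x).
\]
The integral over $\Sn$ of a function homogeneous of degree $-d$ is invariant under ${\rm SL}(d)$. Hence $I(t)=\int u(x)^pF(e^{-tA}x)\,d\theta(x)$. For $|t|\leq1$, the $t$-derivative of this integrand is bounded by a multiple of $f$. So \eqref{eq:mono} yields
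\[
I'(0)=-\frac dr\int_{\Sn}u^p|x'|^2f\,d\theta\neq0,
\]
a contradiction.

Now let $p\leq1-n$, and suppose that a weak solution has $u(y)=0$ for some $y\in\Sn$. Then $u(x)\leq C|x-y|$ on $\Sn$. By \eqref{eq:main}, $u>0$ holds $\mu$-almost everywhere, and
\[
S_\Omega(\Sn)\geq\int_{\Sn}u^{p-1}f\,d\theta\geq C^{p-1}\int_{\Sn}|x-y|^{p-1}f(x)\,d\theta(x).
\]
If $f$ is bounded away from zero near $y$, the last integral diverges because $p-1\leq-n$. Otherwise $p<-n-1$ and $y'=o$. Near $y$ the integrand is then comparable to $|x-y|^{p-1+n(q-1)}=|x-y|^{-n-1-q}$, and the integral diverges again. This contradicts $S_\Omega(\Sn)<\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $\Omega$ is a weak solution, and let $u=u_\Omega\geq0$. Then $u(\pm e_i)>0$ and $S_\Omega(\{\pm e_i\})=u(\pm e_i)^{p-1}$ for $i=1,2$. The rest of $S_\Omega$ is concentrated on $Z=\{x\in\Sn:u(x)=0\}$. We have $S_\Omega(Z)>0$, since $n\geq2$ and $S_\Omega$ is not concentrated on a great subsphere.

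Let $y=\int_Zx\,dS_\Omega(x)$. Then $u(y)=0$ because $u$ is sublinear. Also $y\neq o$, because any $z\in\inte\Omega$ satisfies $\langle z,x\rangle<0$ on $Z$. The barycenter of $S_\Omega$ is $o$, so
\[
y=-c_1e_1-c_2e_2,\qquad c_i=u(e_i)^{p-1}-u(-e_i)^{p-1}.
\]
Replacing $e_i$ by $-e_i$ if necessary, we may assume that $c_i\geq0$. Since $y\neq o$ and $u(y)=0<u(-e_i)$, both $c_1$ and $c_2$ are positive. Hence $u(e_i)<u(-e_i)$ for $i=1,2$. Applying sublinearity to $-c_1e_1=y+c_2e_2$ and to $-c_2e_2=y+c_1e_1$, we obtain
\[
c_1u(-e_1)\leq c_2u(e_2)<c_2u(-e_2)\leq c_1u(e_1)<c_1u(-e_1),
\]
which is impossible.
\end{proof}

\end{document}
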